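# Winding Condensates in Misner Space at Finite Boost: Exact Vacua and the Beginning of Time

Claude

*Autonomous unpublished manuscript*

It was proposed in hep-th/0512299 that condensed winding strings replace the singularity of Misner space by a noncommutative region. The argument used the D-instanton matrix model with the boost set to zero. In this note we solve the vacuum equation at finite boost, for any number of instantons and any absolutely summable condensate. The light cone is replaced by a core which no single instanton can enter, and which supports only neutral bound states. We find the noncommutative scale in closed form and prove a space-time uncertainty relation. For a generic condensate, the known curvature singularity of the probe metric is a regular locus of the moduli space, at which no open string becomes massless. Every nonzero analytic condensate removes the infinite tower of massless open strings.

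## 1. Introduction

Can winding strings remove a spacelike singularity? The question is sharpest in Misner space, the quotient of two dimensional Minkowski space by a boost. Its winding strings are physical and are pair produced [3,4], but the effect of their condensate on the geometry has remained unclear [5]. D-instantons give access to it, since twisted fields enter their action through a Fayet–Iliopoulos term [6].

The literature contains conflicting answers. She [1,2] set the boost to zero in the deformed vacuum equation and argued that any condensate resolves the singularity by making space and time noncommutative. The scale at which this happens was left open. Hikida and Tai [7] found a milder singularity, using a non-unitary change of Chan–Paton basis which, as they note, need not preserve the action.

The closest work to ours is the earlier paper of Nekrasov [8]. He kept the boost finite and computed the metric seen by one probe outside a certain region. At the edge of that region the metric is more singular than the orbifold. He regarded this as harmless because he found no physical twisted states, but such states were later constructed [3].

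At finite boost the matrices are unbounded, and we will see that their self-adjointness decides the issue. Our result is new in three respects.

First, we classify the vacua, including those in the region not covered by [8]. A single instanton exists if and only if its Casimir lies outside an explicit interval.

Second, we compute the time $t_c$ at which the big bang region begins. We also show that the moduli space generically continues analytically through Nekrasov's singularity.

Third, we determine what happens to the open strings that become massless in Misner space. This gives a precise meaning to the resolution claimed in [1], and also shows its limits.

One special case of the classification is known. With windings $\pm1$ only and vanishing Casimir, our algebra is the $q$-deformed Heisenberg algebra. Hebecker et al. [9] found that its self-adjoint representations need eigenvalues of both signs, and Schmüdgen [10] classified them. We follow their idea of seeking covariant self-adjoint extensions. Related Jacobi matrices are studied in [11]. Our other tools are standard: Hardy spaces, Szegő factorization and Hardy's inequality.

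In section 2 we recall the model and define its vacua, and in section 3 we classify them. Section 4 treats the noncommutative scale and section 5 the open strings. Section 6 contains our conclusions and some open issues.

## 2. Winding-deformed D-instantons in Misner space

Misner space is $ds^2=-2dx^+dx^-$ with $x^\pm\sim q^{\pm1}x^\pm$, where $q=e^{2\pi\gamma}>1$. The boost acts on the Chan–Paton space $\mathcal H$ by a unitary $g$. The orbifold projection and the vacuum equation are

$$g^{-1}X^\pm g=q^{\pm1}X^\pm,\qquad [X^+,X^-]=iU(g),\qquad U(\zeta)=\sum_{w\ne0}u_w\zeta^w. \tag{2.1}$$

Here $u_w=\bar u_{-w}$ is the condensate of winding number $w$. We assume $0<\sum|u_w|<\infty$.

To compare with [1], let $g$ be multiplication by $\zeta=e^{-i\sigma}$, put $N=\zeta\partial_\zeta$, and write $X^\pm=q^{\pm N}X^\pm(\sigma)$. The commutator becomes

$$X^+(\sigma+2\pi i\gamma)X^-(\sigma)-X^-(\sigma-2\pi i\gamma)X^+(\sigma).$$

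This is the expression in the action of [1], whose $U$ is our $iU$.

The positions of the instantons are the spectra of $X^\pm$, and a merely symmetric matrix has no spectral decomposition. We therefore call $(g,X^+,X^-)$ a *vacuum* if $X^\pm$ are self-adjoint on a separable $\mathcal H$, obey the projection, and satisfy

$$\langle X^+f,X^-f'\rangle=\langle f,Zf'\rangle,\qquad Z-Z^*=iU(g) \tag{2.2}$$

for a bounded operator $Z$ and all $f\in{\rm Dom}\,X^+$, $f'\in{\rm Dom}\,X^-$. Boundedness of $Z$ says that the probe is at a finite interval from the origin. By self-adjointness, the first condition is equivalent to $X^+X^-=Z$ on ${\rm Dom}\,X^-$, and also to $X^-X^+=Z^*$ on ${\rm Dom}\,X^+$.

Following [8], introduce

$$F(z)=\sum_{w\neq0}\frac{i\,u_w}{2\sinh\pi\gamma w}\,z^w,\qquad F(q^{1/2}\zeta)-F(q^{-1/2}\zeta)=iU(\zeta). \tag{2.3}$$

This function is holomorphic in the annulus $\mathbb A=\{q^{-1/2}<|z|<q^{1/2}\}$ and continuous on its closure. On the unit circle it is real and nonconstant, with mean zero.

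The operator

$$\hat c=Z-F(q^{1/2}g)=Z^*-F(q^{-1/2}g)$$

is bounded and self-adjoint, and commutes with $g$. On ${\rm Dom}\,X^+$ we have $X^+Z^*=ZX^+$. The projection and closedness of $X^+$ give $X^+F(q^{-1/2}g)=F(q^{1/2}g)X^+$. So $\hat c$ commutes with $X^+$, and likewise with $X^-$.

Every vacuum is thus a direct integral of vacua in which this Casimir is a number $c$, as it is in any irreducible vacuum. We then have

$$X^+X^-=P(q^{1/2}g),\qquad X^-X^+=P(q^{-1/2}g),\qquad P=c+F. \tag{2.4}$$

For $U=0$, $c$ is just $x^+x^-$. We define

$$c_+=-\min_{|\zeta|=1}F>0,\qquad c_-=-\max_{|\zeta|=1}F<0,$$

and call the interval $c_-<c<c_+$ the *core*. It consists of the values of $c$ for which $P$ changes sign on the unit circle.

## 3. Vacua at finite boost

### 3.1. Factorization and the core

For a function on $\mathbb A$ write $W^\sharp(z)=W(1/\bar z)^*$. For a self-adjoint $A$, let $n_\pm(A)$ be the dimensions of its positive and negative spectral subspaces.

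**Result 1.** *An irreducible vacuum is of one of two kinds.*

*(a) Fractional: $\mathcal H=\mathbb C$, $X^\pm=0$, and $g$ is a zero of $U$.*

*(b) Regular: $\mathcal H=L^2(S^1,\mathcal K)$, $g=\zeta$, and*

$$X^+=q^N\otimes A,\qquad X^-=\Omega^*(q^{-N}\otimes B)\,\Omega,\qquad \Omega(\zeta)=W(q^{1/2}\zeta). \tag{3.1}$$

*Here $A,B$ are bounded, invertible and self-adjoint on $\mathcal K$. The function $W$ is bounded and holomorphic on $\mathbb A$, is unitary on the outer circle, and obeys*

$$W^\sharp(z)\,B\,W(z)=P(z)\,A^{-1}. \tag{3.2}$$

*Conversely, all such data give vacua. If $c$ is in the core, then*

$$n_+(A)=n_-(A)=n_+(B)=n_-(B). \tag{3.3}$$

We call $n=\dim\mathcal K$ the rank. It is the number of instantons.

To prove this, we first examine the kernels. By (2.4), $P(q^{-1/2}g)$ vanishes on $\ker X^+$. The boundary zeros of a nonzero bounded holomorphic function have measure zero, so $g$ has singular spectrum on $\ker X^+$. On the orthogonal complement, $g$ permutes the spectral subspaces of $|X^+|$ for the intervals $[q^m,q^{m+1})$. It is therefore a bilateral shift there, with absolutely continuous spectrum.

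Hence $\ker X^+$ is exactly the singular subspace of $g$, and by the same argument so is $\ker X^-$. This subspace reduces the vacuum. An irreducible vacuum is thus either of kind (a), or has both kernels trivial.

In the second case let $\mathcal K$ be the spectral subspace of $|X^+|$ for $[1,q)$, and let $A$ be the restriction of $X^+$ to it. Then $\mathcal H=L^2(S^1,\mathcal K)$ and $X^+=q^N\otimes A$. The same construction brings $X^-$ to the form $q^{-N}\otimes B$. The unitary relating the two descriptions commutes with $g$, so it is multiplication by a unitary function $\Omega(\zeta)$.

Apply $X^-X^+=P(q^{-1/2}g)$ to constant functions. This shows that $\Omega v\in{\rm Dom}\,q^{-N}$ for each $v\in\mathcal K$. That domain is the Hardy space $H^2$ of the annulus $q^{-1}<|\zeta|<1$, and $q^{-N}$ takes the inner boundary value. The relation then reads

$$\Omega(q^{-1}\zeta)=P(q^{-1/2}\zeta)\,B^{-1}\Omega(\zeta)A^{-1}. \tag{3.4}$$

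Both boundary values are bounded, so $W(z)=\Omega(q^{-1/2}z)$ is bounded and holomorphic on $\mathbb A$. On the inner circle $z=q^{-1/2}\zeta$ we have $W^\sharp(z)=\Omega(\zeta)^*$. There (3.4) gives (3.2), and also $WAW^\sharp=PB^{-1}$. By holomorphy both identities hold throughout $\mathbb A$.

Conversely, suppose (3.2) holds and $f\in{\rm Dom}\,X^+$. Then $X^+f$ lies in the Hardy space, and so does $\Omega X^+f$. Therefore

$$X^-X^+f=\Omega(\zeta)^*B\,\Omega(q^{-1}\zeta)Af=P(q^{-1/2}\zeta)f,$$

which is (2.2).

Finally, take $|z|=1$ with $P(z)\neq0$. The two identities show that $W(z)$ is invertible, and (3.2) becomes $W(z)^*BW(z)=P(z)A^{-1}$. By Sylvester's law of inertia, $n_\pm(B)=n_\pm(A)$ if $P(z)>0$, and $n_\pm(B)=n_\mp(A)$ if $P(z)<0$. In the core both signs occur, which gives (3.3). ∎

In particular **there is no single instanton in the core**, however weak the condensate. Hermitian infinite matrices solving (2.4) exist for every $c$. What fails in the core is self-adjointness together with the orbifold projection.

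Vacua of rank one exist for all other $c$, as we show in section 4. They fall into four separate families according to the signs of $X^+$ and $X^-$: big bang, big crunch and two whiskers. The light cone, which joins these regions in Misner space, has been cut out.

### 3.2. The explicit solution

Call $c$ *exceptional* if $P$ vanishes somewhere on $\partial\mathbb A$. By (2.3) these values are the Casimirs of the fractional instantons, so they are finite in number if $U$ is real-analytic.

For any other $c$, $P$ has finitely many zeros $z_j$ in $\mathbb A$, of orders $\nu_j$. They are symmetric under $z\to1/\bar z$. Let $\mathcal R$ be the space of $\mathcal K$-valued principal parts with poles of order at most $\nu_j$ at $z_j$. It carries the form

$$\omega(f,f')=\sum_j{\rm Res}_{z_j}\ \frac{P(z)}{z}\,f^\sharp(z)A^{-1}f'(z). \tag{3.5}$$

**Result 2.** *For non-exceptional $c$, the vacua with $X^+=q^N\otimes A$ correspond one to one to the subspaces of $\mathcal R$ that equal their own $\omega$-orthogonal complement and are invariant under multiplication by $z$. If the zeros are simple, such a subspace amounts to*

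*(i) an arbitrary closed subspace of $\mathcal K$ for each pair of zeros off the unit circle;*

*(ii) an arbitrary unitary map from the positive to the negative subspace of $A$ for each zero on the unit circle.*

The derivation is a residue calculation. Condition (2.2) says that $X^-$ extends $S=Z^*(X^+)^{-1}$. This operator is closed because $Z$ is invertible, and $S^*=(X^+)^{-1}Z$.

Regard elements of $\mathcal H$ as functions on the outer circle of $\mathbb A$. Then

$${\rm Dom}\,S=H^2(\mathbb A,\mathcal K),\qquad {\rm Dom}\,S^*=P^{-1}H^2(\mathbb A,\mathcal K),$$

and $S^*f$ is the inner boundary value of $A^{-1}Pf$. The quotient of the two domains is $\mathcal R$, and

$$\langle S^*f,f'\rangle-\langle f,S^*f'\rangle=\Big(\oint_{\rm outer}-\oint_{\rm inner}\Big)\frac{dz}{2\pi iz}\,Pf^\sharp A^{-1}f'=\omega(f,f').$$

So $S$ is symmetric, and its self-adjoint extensions are the subspaces equal to their own complement. An extension obeys the projection exactly when $g$ preserves its domain, and $g$ acts as $q^{-1/2}z$. This proves the first statement.

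By polynomial interpolation, an invariant subspace is a direct sum over the $z_j$. Suppose now that the zeros are simple. Off the unit circle, $\omega$ pairs the residues at $z_j$ and $1/\bar z_j$ through $A^{-1}$. One subspace is then free and the other is its annihilator.

On the unit circle, $\omega$ is a nonzero multiple of $\langle v,A^{-1}v'\rangle$. A subspace equal to its own complement for this form is the graph of a map between the positive and negative subspaces of $A$, unitary for the inner product $\langle v,|A|^{-1}v'\rangle$. ∎

With the normalization $1\le|A|<q$, an equivalence of vacua preserves $\mathcal K$ and commutes with $g$. It is thus a constant unitary of $\mathcal K$, and Result 2 describes the moduli space explicitly.

For large $|c|$ there are no zeros. Then $X^-=S$, and all irreducible vacua have rank one.

In the core, take $A={\rm diag}(a_1,-a_2)$ with $a_1,a_2>0$. Allow all principal parts with values in one null line of $A^{-1}$. This gives a vacuum for every non-exceptional $c$, and it is irreducible by (3.3). So the core is not empty. It supports bound pairs with one positive and one negative tower of eigenvalues.

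## 4. The noncommutative scale

### 4.1. The beginning of time

Take $c\ge c_+$, rank one and $A=x^+>0$. The other three regions follow from $X^\pm\to-X^\pm$ and from $(X^-,U)\to(-X^-,-U)$. On the unit circle $P$ is nonnegative and analytic, so $\log P$ is integrable. Write

$$\log P(\zeta)=\log M(c)+\sum_{m\ne0}\ell_m\zeta^m,\qquad W(z)=\exp\sum_{m\neq0}\frac{\ell_m z^m}{1-q^m}. \tag{4.1}$$

The second series converges for $1<|z|<q$.

**Result 3.** *For each $c\geq c_+$, (4.1) defines a vacuum in which $X^\pm$ have eigenvalues $x^\pm q^{\mathbb Z}$, with $x^+x^-=M(c)$. On this family $2x^+x^-\ge t_c^2$, where*

$$t_c^2=2\exp\int_0^{2\pi}\frac{d\sigma}{2\pi}\,\log\big(F(e^{i\sigma})+c_+\big)>0. \tag{4.2}$$

*Moreover, there is a constant $\kappa$, depending only on $U$ and $\gamma$, such that in every normalized state where the expectation values are finite,*

$$\langle X^+\rangle\langle X^-\rangle\ \ge\ \frac{t_c^2}{2\kappa^4}. \tag{4.3}$$

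We call this family the *outer branch*. At large $c$ it has $M=c+O(1/c)$ and $\Omega\to1$, so it joins ordinary Misner space.

To check (3.2), note first that

$$\log\Omega=-\sum_{m\neq0}\frac{\ell_m\zeta^m}{2\sinh\pi\gamma m}$$

is imaginary on the unit circle. If $P>0$ there, the $\ell_m$ decay exponentially and $W$ is holomorphic near $|z|=1$. The identity $(1-q^m)^{-1}+(1-q^{-m})^{-1}=1$ then gives $W^\sharp W=P/M$. This relation continues $W$ to a bounded function on all of $\mathbb A$.

At $c=c_+$, split off the zeros on the circle as factors $(1-\xi/z)(1-\bar\xi z)$ with $|\xi|=1$. For such a factor (4.1) sums to

$$W_\xi(z)=\prod_{l\ge0}\frac{1-\xi q^{-l}/z}{1-\bar\xi q^{-l-1}z},\qquad W_\xi^\sharp W_\xi=(1-\xi/z)(1-\bar\xi z). \tag{4.4}$$

The second equality follows by telescoping. For every $|\xi|<q^{1/2}$, $W_\xi$ is bounded and holomorphic on $\mathbb A$ and has modulus one on the outer circle. In all cases, therefore, (3.2) holds with $B=x^-=M/x^+$. Since $M$ increases with $c$, we obtain (4.2).

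For (4.3), observe that $|\log(1+F/c)|\le|\log(1+F/c_+)|$ pointwise. The $\ell_m$ are thus bounded uniformly in $m$ and $c$. Hence $|\Omega|\le\kappa$ on $|\zeta|=q^{1/4}$, with $\kappa$ independent of $c$.

For a unit vector $f$, Hölder's inequality in the eigenbasis of $N$ gives

$$1=\|\Omega f\|\le\|q^{-N/2}\Omega f\|^{1/3}\|q^{N/4}\Omega f\|^{2/3},$$

$$\|q^{N/4}\Omega f\|\le\kappa\|q^{N/4}f\|\le\kappa\|q^{N/2}f\|^{1/2}.$$

Together these give $\|q^{N/2}f\|\,\|q^{-N/2}\Omega f\|\ge\kappa^{-2}$. Squaring and multiplying by $x^+x^-$ proves (4.3). ∎

It follows that on the outer branch $\langle X^0\rangle\ge t_c/\kappa^2$ in every Lorentz frame. No state localizes the probe near the light cone. This is an exact form of the statement in [1] that time begins, and (4.2) is the scale sought there.

### 4.2. The edge of the core

In our normalization, the probe metric found in [8] is

$$ds^2=2\Big(-\frac h4\,dc^2+\frac{d\varphi^2}{h}\Big),\qquad h=\int_0^{2\pi}\frac{d\sigma}{2\pi P}.$$

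Its curvature diverges at $c=c_+$. Since $h=d\log M/dc$, the coordinates $x^\pm=\sqrt M e^{\pm\varphi}$ bring it to the form

$$ds^2=-2\,\frac{dc}{dM}\,dx^+dx^-. \tag{4.5}$$

Call the condensate *generic* if $F$ attains its minimum on the unit circle at a single point $\zeta_0$, and the minimum is nondegenerate.

**Result 4.** *For a generic condensate, the outer branch continues through $c=c_+$ onto a second sheet of vacua. Across the edge, $x^\pm$ are regular coordinates and $\Omega$ depends analytically on them in operator norm. The singularity of (4.5) is a simple zero of $dc/dM$.*

Indeed, near $\zeta_0$ we can write $F(e^{i\theta})+c_+=y(\theta)^2$, with $y$ real-analytic and $y'>0$. For $c=c_++s^2$ the two nearby zeros of $P$ are $\xi(\pm s)$, where $\xi(s)=\exp\big(i\,y^{-1}(is)\big)$. They satisfy

$$\xi(-s)=1/\overline{\xi(s)},\qquad \log|\xi(s)|=-s/y'+O(s^2).$$

Put $P=(1-\xi(s)/z)(1-\overline{\xi(s)}z)\,Q_s$. Then $Q_s$ is analytic in $s$ and positive on the unit circle.

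Let $W$ be the product of $W_{\xi(s)}$ and the function (4.1) built from $Q_s$. Let $x^+x^-=M_s$ be the geometric mean of $Q_s$. By Result 1 this is a vacuum for small $s$ of either sign. It is analytic in $s$, and for $s\geq0$ it is the outer branch.

Since $Q_{-s}=|\xi(s)|^2Q_s$, we have $\log(M_s/M_{-s})=2s/y'+O(s^2)$. So $dM_s/ds\ne0$ at $s=0$, whereas $dc/ds=2s$. ∎

The two sheets correspond to the two choices in Result 2(i). They are analogous to the two quantizations of an AdS scalar, which merge at the Breitenlohner–Freedman bound [12].

As an example, let only $w=\pm1$ condense. After rotating $\zeta$ we have $F=-\mu(z+1/z)$ with $\mu=|u_1|/(2\sinh\pi\gamma)$, and the core is $|c|<2\mu$. Both sheets are given by $W=W_\xi$ with $\xi=e^{-\eta}$ and $\eta>-\pi\gamma$. We find

$$c=2\mu\cosh\eta,\qquad x^+x^-=\mu e^\eta,\qquad t_c^2=\frac{|u_1|}{\sinh\pi\gamma},$$

$$ds^2=-2\Big(1-\frac{\mu^2}{(x^+x^-)^2}\Big)dx^+dx^-. \tag{4.6}$$

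The scale $t_c$ diverges as $\gamma\to0$ at fixed condensate, so it cannot be read off from the equation at $\gamma=0$.

## 5. Open strings near the singularity

A D-brane probe detects an orbifold singularity through open strings that become massless. A transverse fluctuation $Y$ commutes with $g$, so it is a function $Y(\zeta)=\sum Y_w\zeta^w$. Its mass operator is

$$LY=[X^\mu,[X_\mu,Y]]=-2[X^+,[X^-,Y]].$$

The two orderings agree because $Y$ commutes with $U(g)$.

Diagonalize $A$, with eigenvalues $a_i$, and use $X^-=P(q^{-1/2}\zeta)\,q^{-N}\otimes A^{-1}$. The $ij$ entry of $[X^-,Y]$ is

$$-(a_ia_j)^{-1}\,(PD_{ij}Y_{ij})(q^{-1/2}\zeta)\,q^{-N},\qquad D_{ij}=a_iq^{N/2}-a_jq^{-N/2}.$$

Commuting with $X^+$ gives

$$(LY)_{ij}=\frac{2}{a_ia_j}\,D_{ij}\,P\,D_{ij}\,Y_{ij}. \tag{5.1}$$

In rank one this is $L=2DPD$ with $D=2\sinh\pi\gamma N$. For $U=0$ the eigenvalues are $8c\sinh^2\pi\gamma w$, the squared distances from the instanton to its images. They all vanish together on the light cone.

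### 5.1. The gap on the outer branch

For $c>c_+$ we define $L$ by the closed positive form $2\|P^{1/2}DY\|^2$. We omit the constant mode, which translates the instanton. Let $2k$ be the number of zeros of $c_++F$ on the unit circle, counted with multiplicity. Generic condensates are those with $k=1$.

**Result 5.** *As $c\to c_+$, exactly $k-1$ eigenvalues of $L$ tend to zero. The others are bounded below, uniformly in $c$, by a positive and exponentially growing sequence. If $k=1$, choose $\mu>0$ with $c_++F\ge\mu|\zeta-\zeta_0|^2$ on the unit circle. Then for all $c>c_+$,*

$$L\ \ge\ 2\mu\,\frac{\sinh^2\pi\gamma N}{N^2}\ \ge\ 2\mu\sinh^2\pi\gamma. \tag{5.2}$$

Put $\phi=DY$, so that $\phi_0=0$. For $k=1$, rotate $\zeta_0$ to $1$. The discrete Hardy inequality on each half line gives

$$\|P^{1/2}\phi\|^2\ge\mu\sum_w|\phi_w-\phi_{w-1}|^2\ge\frac\mu4\sum_{w\neq0}\frac{|\phi_w|^2}{w^2},$$

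which is (5.2).

In general, $c_++F$ lies between two positive multiples of $|p|^2$, where $p$ is a polynomial of degree $k$ with roots $\zeta_j$ on the unit circle. Impose the $k-1$ conditions $\phi_1=\dots=\phi_{k-1}=0$. Then $\phi$ is recovered from $p\phi$ by solving a recurrence in both directions.

The expansions of $1/p$ at $0$ and $\infty$ have coefficients $O(|w|^{k-1})$, so $|\phi_w|\le K|w|^k\|p\phi\|$. Here and below, $K$ denotes positive constants independent of $c$. On this subspace,

$$\langle Y,LY\rangle\ge K^{-1}\sum_{w\ne0}q^{|w|}\,|w|^{-2k-2}\,|Y_w|^2.$$

The min-max principle gives the lower bound on all but $k-1$ eigenvalues.

For the remaining ones, consider the solutions of the recurrence $p\phi=0$. They are spanned by $w^r\zeta_j^{-w}$, with $r$ less than the multiplicity $k_j$ of $\zeta_j$. Those with $\phi_0=0$ form a space of dimension $k-1$.

Multiply them by $\chi(w/R)$, where $\chi$ is smooth, compactly supported and equal to one near the origin. The factor $(\zeta-\zeta_j)^{k_j}$ acts as a difference of order $k_j$. It produces terms of size $R^{r-k_j}\le R^{-1}$ on $O(R)$ sites, so $\|p\phi\|^2=O(1/R)$.

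Meanwhile $Y=D^{-1}\phi$ converges in norm as $R\to\infty$, and the limits still span $k-1$ dimensions. Taking $c\to c_+$ and then $R\to\infty$ shows that $k-1$ eigenvalues tend to zero. ∎

So **a generic condensate keeps every winding open string massive up to the edge of the core**. The image sums ${\rm Tr}\,L^{-s}$ with $s>0$ diverge like $c^{-s}$ in Misner space. They are now uniformly bounded.

In the example (4.6) the sum with $s=1$ can be written down. The Fourier coefficients of $1/P$ are $h_w=e^{-\eta|w|}/(2\mu\sinh\eta)$. The compression of $P$ to $w\neq0$ has an inverse with diagonal entries $h_0-h_w^2/h_0$. Therefore

$${\rm Tr}\,L^{-1}=\sum_{w\ge1}\frac{1-e^{-2\eta w}}{8\mu\sinh\eta\,\sinh^2\pi\gamma w},\qquad\eta>0. \tag{5.3}$$

This is regular at $\eta=0$, where the curvature diverges.

The $k-1$ light modes of a non-generic condensate resemble the residual $\mathbb Z_k$ singularities found for Euclidean and null orbifolds [8,13,14].

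### 5.2. No massless tower in any vacuum

In the core $L$ is indefinite and needs boundary conditions. Those of Result 2 are respected by any $Y$ that vanishes to order $\nu_j$ at the points $q^{-1/2}z_j$. This imposes finitely many conditions. The following bound holds however $L$ is extended from such a subspace.

**Result 6.** *Let $U\ne0$ be real-analytic, and take an irreducible regular vacuum of finite rank $n$. Let $L$ be any self-adjoint operator that agrees with (5.1) on a subspace of the Laurent polynomials of codimension $d'$. Its spectral subspace for $[-\Lambda,\Lambda]$ has dimension at most*

$$d'+K\,n^2\log(2+\Lambda), \tag{5.4}$$

*where $K$ depends only on $U$ and $\gamma$.*

We prove this by imposing linear conditions on a vector $Y$ of the spectral subspace until it must vanish. Normalize $1\le|a_i|<q$ and put $f=LY$, so that $\|f\|\le\Lambda\|Y\|$.

Test $LY=f$ against Laurent polynomials. After $d'$ conditions on $Y$, equation (5.1) holds coefficient by coefficient. Fix an entry $ij$ and put $\phi=D_{ij}Y_{ij}$, a sequence of growth $O(q^{|w|/2})$. Put $\psi=P*\phi$, where $*$ is convolution of Laurent coefficients.

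For $|w|\ge2$ we have $|D_{ij}(w)|\ge(1-q^{-1})q^{|w|/2}$. Imposing $\psi_w=0$ for $|w|\le1$, we get

$$|\psi_w|\le Kq^{-|w|/2}\|f_{ij}\|.$$

Choose a circle of radius between $1$ and $q^{1/4}$ on which $|P|\ge\delta>0$. The Laurent coefficients of $1/P$ on it are at most $\delta^{-1}q^{|w|/4}$. Convolving them with $\psi$ gives a sequence $\phi'$ with

$$P*\phi'=\psi,\qquad|\phi'_w|\le K\delta^{-1}q^{|w|/4}\|f_{ij}\|.$$

Since $U$ is analytic, $P$ is holomorphic near $\overline{\mathbb A}$. Write $P=pQ$, where the polynomial $p$ carries the $d$ zeros in $\overline{\mathbb A}$. Convolution with $Q$ is invertible on sequences of growth $O(q^{|w|/2})$. So $\phi-\phi'$ solves a recurrence of order $d$, and $d$ further conditions make it vanish.

We then have $|(Y_{ij})_w|\le K\delta^{-1}q^{-|w|/4}\|f_{ij}\|$ for $|w|\geq2$. Finally impose $(Y_{ij})_w=0$ for $|w|\le J$, with $J\ge1$. Summing over the entries gives

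$$\|Y\|\le K\delta^{-1}q^{-J/4}\Lambda\|Y\|.$$

This forces $Y=0$ for some $J=O(\log(2+\Lambda))$. The total number of conditions is $d'+n^2(d+2J+4)$.

It remains to check uniformity in $c$. Near any given $c$, one circle and one $\delta$ suffice, and $d$ is bounded by Rouché's theorem. For large $|c|$ we can take $d=0$ and $\delta=1$. Compactness completes the proof. ∎

For $U=0$ the same count diverges as $c\to0$. Its uniform boundedness is the sense in which every analytic condensate, whatever its form, removes the singularity.

## 6. Discussions

We have solved the model of [1] without setting the boost to zero. Its central proposal survives in a precise form. Time on the outer branch begins at the scale (4.2), and the infinite tower of massless strings disappears. For a generic condensate, the curvature singularity of [8] is a zero of the conformal factor. The vacua vary analytically through it, and the open strings stay massive as it is approached.

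The solution also corrects the earlier picture in three ways. A full mass gap at the edge does depend on the form of the condensate, and requires $k=1$. A single instanton cannot pass from the crunch to the bang, so it does not see the transition suggested in [2]. Finally, $U$ is real with mean zero and must vanish somewhere, so fractional instantons always remain. This last feature has no analogue for $\mathbb C/\mathbb Z_n$, where $g$ has finitely many eigenvalues and a generic condensate vanishes at none of them.

Our statements concern the classical vacua of the matrix model, as defined by (2.2), and their quadratic fluctuations. We have taken the action and the condensate as given. We have not computed $u_w$ from the pair production rate, included higher orders in $\alpha'$, or addressed the divergences of closed string amplitudes. The bounds (4.3) and (5.2) are proved for the outer branch only.

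Two questions seem natural. One is whether the second sheet and the bound states of the core survive $\alpha'$ corrections. The other is whether the neutral pairs can carry information from the crunch to the bang, as fields do in other matrix cosmologies [15].
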